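\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sch}{Schr\"odinger }
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Uniqueness of Rough Schr\"odinger Flow on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness and $L^2$ stability for finite energy weak solutions of the \sch flow with $\n u\in L^2_tL^\infty_x$. The domain is any complete Riemannian manifold, and the target is a complete K\"ahler manifold with bounded curvature and positive injectivity radius. For compact targets we deduce unconditional uniqueness in $H^s$, $s>\frac{m+1}{2}$, on domains of bounded geometry and dimension $m\ge2$, and local well-posedness in the same range on closed domains.
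\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an $m$ dimensional Riemannian manifold and $(N,J)$ a K\"ahler manifold, both connected and without boundary. The \sch flow \cite{DW1,TU} is the Hamiltonian flow of the Dirichlet energy of maps from $M$ to $N$. In terms of the tension field $\tau(u)$, it reads
\begin{equation}\label{e:sch}
\p_tu=J(u)\tau(u),\qquad u(0)=u_0.
\end{equation}
For $N=S^2$ this is the Landau--Lifshitz equation $\p_tu=u\times\Delta u$.

When $M$ is closed or Euclidean, Ding and Wang \cite{DW2} constructed local solutions for data in $W^{[m/2]+2,2}$. McGahagan \cite{Mc} proved their uniqueness on $\R^m$ by comparing the differentials of two solutions through parallel transport. Song and Wang \cite{SW} carried this method over to complete domains. For targets of bounded geometry they proved uniqueness in $L^\infty([0,T],\mathscr S)$, where $\mathscr S$ is one of
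\[
\mathscr S_\infty=W^{2,2}\cap\dot W^{1,\infty}\cap\dot W^{2,\infty},\qquad
\mathscr S_m=W^{[m/2]+1,2}\cap\dot W^{1,\infty}\cap\dot W^{2,m}.
\]
The first case requires bounded Ricci curvature of $M$. The second requires $m\ge3$, bounded curvature and positive injectivity radius. Later Shimizu \cite{Sh} combined McGahagan's method with Yudovich's argument to obtain uniqueness in $C_tL^\infty\cap L^\infty_t(\dot H^1\cap\dot H^2)$ for maps $\R^2\to S^2$. All these proofs estimate the difference of two solutions at the level of $H^1$, and they all use second derivatives of the solutions.

Rougher solutions are known to exist. For small data on $\R^m$ the theory reaches the critical regularity $s=m/2$ \cite{BIKT,Li}, where rough solutions arise as limits of smooth ones. For large data on the flat torus, Tu and Zhou \cite{TZ} recently proved local well-posedness in $H^s$ for $s>\frac m2+\frac56$ when $m\ge2$ and $N$ is compact, and for $s>\frac{m+1}2$ when $m\ge3$ and $N=S^2$. Their solutions are unique as limits of smooth solutions. For the gauged system on $\R^2$, Kato and Koch \cite{KK} proved uniqueness at the regularity corresponding to $s>\frac74$. For $N=S^2$ there are also results of weak--strong type \cite{JS,DS}, in which one of the two solutions is much smoother than those considered here.

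In this paper we show that uniqueness requires neither second derivatives of the solutions nor curvature bounds on $M$. To define weak solutions, fix an isometric embedding $N\subset\R^K$. Since $\n J=0$, a regular solution of \eqref{e:sch} satisfies
\begin{equation}\label{e:weak}
\p_tF(u)=\Div\big(dF(J\n u)\big)-\n^2F(\n_ku,J\n_ku)
\end{equation}
for every smooth function $F$ on $N$, where $k$ is summed over an orthonormal frame of $M$. We call $u:[0,T]\times M\to N$ a \emph{weak solution} if $u\in L^2_{loc}((0,T),W^{1,2}_{loc}(M,\R^K))$, the map $t\mapsto u(t)$ is continuous on $[0,T]$ for local convergence in measure, and \eqref{e:weak} holds in distributions on $(0,T)\times M$ for all $F\in C^\infty_c(N)$. For $N=S^2$ the last condition is the usual equation $\p_tu=\Div(u\times\n u)$; see Remark~\ref{r:weak}.

Let $B_R\subset M$ be the ball of radius $R$ about a fixed point. We denote by $\mathscr L$ the class of maps with
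\begin{equation}\label{e:class}
\int_0^T\norm{\n u(t)}_{L^\infty(M)}^2dt<\infty,\qquad
\lim_{R\to\infty}\frac1R\int_0^T\norm{\n u(t)}_{L^2(B_R)}dt=0.
\end{equation}
The second condition holds for maps of bounded energy. It follows from the first if $\operatorname{Vol}(B_R)=o(R^2)$.

\begin{thm}\label{t:main1}
Let $M$ be a complete Riemannian manifold. Let $N$ be a complete K\"ahler manifold with $|R^N|\le K_0$ and injectivity radius at least $i_0$, where $K_0,i_0>0$. Set
\[
\de=\min\Big\{\frac{i_0}3,\frac1{2\sqrt{K_0}}\Big\},\qquad \dist(v,w)=\norm{\min\{d_N(v,w),\de\}}_{L^2(M)}.
\]
Then any two weak solutions $u_1,u_2\in\mathscr L$ satisfy, for all $t\in[0,T]$,
\begin{equation}\label{e:stab}
\dist(u_1(t),u_2(t))\le2\exp\Big(\frac{C_0}{\de^2}\int_0^t\big(\norm{\n u_1}_{L^\infty}^2+\norm{\n u_2}_{L^\infty}^2\big)dt'\Big)\dist(u_1(0),u_2(0)),
\end{equation}
where $C_0$ is an absolute constant. In particular, if $u_1(0)=u_2(0)$, then $u_1=u_2$ a.e.
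\end{thm}

Dispersion forces solutions into $\mathscr L$ even when the Sobolev embedding does not. Set
\[
s_m=\frac{m+1}2\quad\text{for }m\ge2,\qquad s_1=\frac54.
\]
By bounded geometry we mean completeness, positive injectivity radius, and boundedness of the curvature and of each of its covariant derivatives.

\begin{thm}\label{t:main2}
Let $M$ have bounded geometry, let $N$ be a compact K\"ahler manifold, and let $s>s_m$. Then every weak solution with $\n u\in L^\infty([0,T],H^{s-1}(M))$ belongs to $\mathscr L$. Two such solutions with the same initial map coincide.
\end{thm}

On closed domains, solutions exist throughout this range.

\begin{thm}\label{t:main3}
Let $M$ be closed, let $N$ be a compact K\"ahler manifold, and let $s>s_m$. For each $A>0$ there is $T>0$ such that every $u_0\in H^s(M,N)$ with $\norm{u_0}_{H^s}\le A$ is the initial map of a weak solution $u\in C([0,T],H^s)$. This solution is unique in $L^\infty([0,T],H^s)$. On this set of data, the map $u_0\mapsto u$ is continuous from $H^s$ to $C([0,T],H^s)$ and Lipschitz from $L^2$ to $C([0,T],L^2)$.
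\end{thm}

\begin{rem}
The solutions in \cite{SW} satisfy $\n u\in L^\infty_t(L^2\cap L^\infty)$, so Theorem~\ref{t:main1} contains both main theorems of that paper. Theorem~\ref{t:main2} contains the theorem of \cite{Sh} and lowers its exponent from $s=2$ to $s>\frac32$. Theorem~\ref{t:main3} lowers the exponent of \cite{TZ} for general targets from $\frac m2+\frac56$ to $\frac m2+\frac12$, allows any closed domain, and makes the uniqueness unconditional. We do not prove the $H^{s-1}$ Lipschitz bound of \cite{TZ}, and we do not know whether $s_m$ is optimal.
\end{rem}

\begin{rem}
The $L^2_tL^\infty_x$ norm of $\n u$ is invariant under the scaling of the equation, and the exponent $2$ in Theorem~\ref{t:main1} cannot be lowered. In Section~\ref{s:example} we give infinitely many weak solutions with the same constant initial map, each satisfying $|\n u|\le Ct^{-1/2}$ and the second condition in \eqref{e:class}. The nonconstant ones have infinite energy.
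\end{rem}

The proof of Theorem~\ref{t:main1} starts from an identity of Song and Wang \cite{SW}:
\[
\frac d{dt}\int_Md_N^2(u_1,u_2)\,dv=-\int_M\n^2d_N^2(X_k,JX_k)\,dv,\qquad X_k=(\n_ku_1,\n_ku_2).
\]
(For the earlier use of this Hessian in the theory of harmonic maps, see \cite{JK}.) They bound the integrand by $2|\mathcal P\n u_2-\n u_1|^2+Cd_N^2$, where $\mathcal P$ is parallel transport, and must then estimate the first term by differentiating the equation. Our main observation is that this term is absent: on a pair of the form $(X,JX)$, the Hessian equals a curvature integral of size $d_N^2|X|^2$. The estimate therefore closes at order zero. This is a nonlinear counterpart of the familiar $L^2$ estimate for the linearized flow, but it needs no family of solutions joining $u_1$ to $u_2$.

For Theorem~\ref{t:main2} we use the Strichartz estimates of Burq, G\'erard and Tzvetkov \cite{BGT} on frequency dependent time intervals. The idea that such intervals absorb a derivative in the nonlinearity comes from Koch and Tzvetkov \cite{KT}, and was applied to gauged \sch maps in \cite{Ka,KN}. We use it in holomorphic coordinates, and iterate it so that it applies to a given weak solution. Theorem~\ref{t:main3} then follows by Tao's method of frequency envelopes \cite{Tao}, in the form described by Ifrim and Tataru \cite{IT}.

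\section{Preliminaries}

\subsection{Hessian of the distance function}

In this subsection and the next, $N$ and $\de$ are as in Theorem~\ref{t:main1}, and $d=d_N$. We give $N\times N$ the product metric and the complex structure $J(X_1,X_2)=(JX_1,JX_2)$. The function $d^2$ is smooth on $\{d<i_0\}$, and there $|\n d^2|=2\sqrt2\,d$.

\begin{lem}\label{l:Hessian}
Suppose $d(y_1,y_2)\le2\de$, and let $X,Y$ be tangent to $N\times N$ at $(y_1,y_2)$. Then
\[
|\n^2d^2(X,Y)|\le8|X||Y|,\qquad|\n^2d^2(X,JX)|\le3K_0d^2|X|^2.
\]
\end{lem}

\begin{proof}
Let $\ga:[0,1]\to N$ be the minimizing geodesic from $y_1$ to $y_2$, so that $|\ga'|=d$. Let $\bar X$ be the Jacobi field along $\ga$ with end values $X_1,X_2$. In a parallel frame, $\bar X$ differs from the affine function with the same end values by at most
\[
\tfrac18\sup|\bar X''|\le\tfrac18K_0d^2\sup|\bar X|\le\tfrac18\sup|\bar X|.
\]
Hence $\sup|\bar X|\le\frac87|X|$. The second variation formula for the energy of $\ga$ gives
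\begin{equation}\label{e:index}
\frac12\n^2d^2(X,Y)=\int_0^1\Big(\ip{\bar X',W'}-\ip{R^N(\bar X,\ga')\ga',W}\Big)ds,
\end{equation}
where $W$ is the Jacobi field with end values $Y_1,Y_2$. By the Jacobi equation for $\bar X$, the integral equals $\ip{\bar X',W}\big|_0^1$ for every field $W$. Thus \eqref{e:index} holds for \emph{any} field $W$ with end values $Y_1,Y_2$.

If we take $W$ affine in a parallel frame, the first term integrates to $\ip{\mathcal PX_2-X_1,\mathcal PY_2-Y_1}$. So \eqref{e:index} is bounded by $(2+\frac87)|X||Y|$, which gives the first inequality.

For $Y=JX$ we take $W=J\bar X$. As $J$ is parallel, $\ip{\bar X',W'}=\ip{\bar X',J\bar X'}=0$. Therefore
\[
\frac12\n^2d^2(X,JX)=-\int_0^1\ip{R^N(\bar X,\ga')\ga',J\bar X}\,ds,
\]
and the second inequality follows because $2(\frac87)^2<3$.
\end{proof}

Two weak solutions need not be uniformly close, so we truncate the distance. Fix a smooth function $\chi$ on $[0,\infty)$ with $0\le\chi'\le1$, such that $\chi(r)=r$ for $r\le1$ and $\chi$ is constant for $r\ge4$. Define
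\[
\rho=\de^2\chi(d^2/\de^2)\in C^\infty(N\times N).
\]

\begin{lem}\label{l:rho}
We have $\min\{d,\de\}^2\le\rho\le4\min\{d,\de\}^2$ and, with an absolute constant $C$,
\[
|\n\rho|\le C\rho^{1/2},\qquad|\n^2\rho(X,Y)|\le C|X||Y|,\qquad|\n^2\rho(X,JX)|\le C\de^{-2}\rho|X|^2.
\]
\end{lem}

\begin{proof}
The first claim follows from $\min\{r,1\}\le\chi(r)\le\min\{r,4\}$. The derivatives of $\rho$ are supported in $\{d\le2\de\}$. On this set $d^2\le4\rho$, and
\[
\n\rho=\chi'\n d^2,\qquad\n^2\rho=\chi'\n^2d^2+\de^{-2}\chi''\,\n d^2\otimes\n d^2.
\]
Now apply Lemma~\ref{l:Hessian} and use $K_0\le\frac14\de^{-2}$.
\end{proof}

\subsection{Pairs of weak solutions}

\begin{lem}\label{l:pair}
If $u_1,u_2$ are weak solutions, then $\tilde u=(u_1,u_2)$ satisfies \eqref{e:weak} for every $F\in C^\infty(N\times N)$ such that $F$, $\n F$ and $\n^2F$ are bounded.
\end{lem}

\begin{proof}
First let $F(y_1,y_2)=F_1(y_1)F_2(y_2)$ with $F_1,F_2\in C_c^\infty(N)$. For $\lambda=1,2$ put
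\[
f_\lambda=F_\lambda(u_\lambda),\qquad V_\lambda=dF_\lambda(J\n u_\lambda),\qquad G_\lambda=\n^2F_\lambda(\n_ku_\lambda,J\n_ku_\lambda).
\]
On $(0,T)\times M$ we have $f_\lambda\in L^\infty$, $\n f_\lambda,V_\lambda\in L^2_{loc}$, $G_\lambda\in L^1_{loc}$ and $\p_tf_\lambda=\Div V_\lambda-G_\lambda$. Mollify these equations in time, and denote the mollification by a superscript $\ep$. At each time, the mollified equations can be tested against bounded $W^{1,2}$ functions with compact support. Test the first against $\varphi f_2^\ep$ and the second against $\varphi f_1^\ep$, where $\varphi\in C_c^\infty((0,T)\times M)$, and add. Along a sequence $\ep\to0$, the $f_\lambda^\ep$ converge boundedly a.e., $\n f_\lambda^\ep$ and $V_\lambda^\ep$ converge in $L^2_{loc}$, and $G_\lambda^\ep$ converges in $L^1_{loc}$. In the limit,
\[
\p_t(f_1f_2)=\Div(f_2V_1+f_1V_2)-\big(f_2G_1+f_1G_2+\ip{V_1,\n f_2}+\ip{V_2,\n f_1}\big).
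\]
This is \eqref{e:weak} for $F$ and $\tilde u$. Finite sums of such products are dense in $C_c^\infty(N\times N)$ in the $C^2$ norm, and $|\n\tilde u|^2\in L^1_{loc}$. Hence \eqref{e:weak} holds for all compactly supported $F$.

For general $F$, let $\{y_a\}_{a\ge1}$ be a maximal $\de$-separated set in $N$. By volume comparison, the balls $B(y_a,2\de)$ have bounded overlap. Put $\theta_a=\theta(d^2(y_a,\cdot)/\de^2)$, where $\theta\ge0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[4,\infty)$. The functions $\zeta_j=\sum_{a\le j}\theta_a/\sum_a\theta_a$ have compact support, and on any compact set they equal $1$ for large $j$. By Lemma~\ref{l:Hessian} they are uniformly bounded in $C^2$. Apply \eqref{e:weak} to $\zeta_j(y_1)\zeta_j(y_2)F(y_1,y_2)$ and use dominated convergence.
\end{proof}

\begin{rem}\label{r:weak}
The first step, with $u_1=u_2$, shows that if \eqref{e:weak} holds for $F_1$ and $F_2$, then it holds for $F_1F_2$. For compact $N$, polynomials are dense in $C^2(N)$, so it suffices to require \eqref{e:weak} for the coordinate functions of $\R^K$. On $S^2\subset\R^3$ their Hessians are multiples of the metric, and \eqref{e:weak} becomes $\p_tu=\Div(u\times\n u)$.
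\end{rem}

\subsection{Linear and product estimates}

Let $\Sigma$ be a closed Riemannian manifold of dimension $m$. For $k\ge0$, let $P_k$ be the spectral projection of $(1-\Delta)^{1/2}$ onto $[2^k,2^{k+1})$. Set $p_m=\max\{2,4/m\}$, so that
\[
s_m=1+\frac m2-\frac1{p_m}.
\]
For $p_m<p<\infty$, define $q\in(2,\infty)$ by $\frac2p+\frac mq=\frac m2$. The semiclassical Strichartz estimate of \cite[Section 2]{BGT} states that
\begin{equation}\label{e:BGT}
\norm{e^{it\Delta}P_kv}_{L^p(I',L^q(\Sigma))}\le C(\Sigma,p)\norm{P_kv}_{L^2(\Sigma)}\quad\text{for all intervals $I'$ with }|I'|\le2^{-k}.
\end{equation}
We need the following consequence. Let $\B$ be the unit ball of $\R^m$ and $e$ the Euclidean metric.

\begin{lem}\label{l:linear}
Let $p_m<p<\infty$, and let $0<\beta<r-\frac m2+\frac1p$ with $\beta\notin\mathbb Z$. There are a constant $C$ and a neighborhood $\mathcal U$ of $e$ in the $C^\infty$ topology on $\overline\B$ such that
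\begin{equation}\label{e:linear}
\norm w_{L^p(I,C^\beta)}\le C\Big(|I|^{-1/p}\norm w_{L^p(I,H^r)}+\norm{(\p_t-i\Delta_g)w}_{L^p(I,H^{r-1})}\Big)
\end{equation}
for all $g\in\mathcal U$, all intervals $I$ with $0<|I|\le1$, and all $w\in L^p(I,H^r(\R^m))$ supported in $I\times\frac12\overline\B$.
\end{lem}

\begin{proof}
We first prove \eqref{e:linear} on a closed manifold $\Sigma$, with no condition on the support and with $C$ depending on $\Sigma$. The assumption on $\beta$ allows us to choose $\sigma$ with $\beta+\frac mq<\sigma<r-\frac1p$. Put $f=(\p_t-i\Delta)w$ and $w_k=(1-\Delta)^{\sigma/2}P_kw$. Divide $I$ into $2^k$ equal intervals $I'$. For each $t_0\in I'$, Duhamel's formula and \eqref{e:BGT} give
\[
\norm{w_k}_{L^p(I',L^q)}\le C2^{k\sigma}\Big(\norm{P_kw(t_0)}_{L^2}+|I'|^{1-1/p}\norm{P_kf}_{L^p(I',L^2)}\Big).
\]
Take the $p$-th power, average over $t_0\in I'$ and sum over $I'$. Since $|I'|=2^{-k}|I|$, we get
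\[
\norm{w_k}_{L^p(I,L^q)}\le C2^{k(\sigma+\frac1p-r)}\Big(|I|^{-1/p}\norm w_{L^p(I,H^r)}+\norm f_{L^p(I,H^{r-1})}\Big).
\]
The right side is summable in $k$, and $\norm w_{C^\beta}\le C\norm{(1-\Delta)^{\sigma/2}w}_{L^q}$ by Sobolev embedding. This proves the claim on $\Sigma$.

To obtain a constant uniform in $g$, fix disjoint balls $x_j+\ep_j\B$, $j\ge1$, in the flat torus $\mathbb T^m$, with $\ep_j\le1$. Fix also $\zeta\in C_c^\infty(\B)$ equal to $1$ near $\frac12\overline\B$. If $g_j\to e$ sufficiently fast in $C^\infty(\overline\B)$, then the matrix
\[
\hat g(x)=e+\sum_j\big(\zeta(g_j-e)\big)\Big(\frac{x-x_j}{\ep_j}\Big)
\]
defines a smooth metric on $\mathbb T^m$. Apply the first part on $(\mathbb T^m,\hat g)$ to $w(t/\ep_j^2,(x-x_j)/\ep_j)$, measuring all norms with the flat metric. This gives \eqref{e:linear} for $g_j$ with constant $A_jC(\hat g)$, where $A_j$ depends only on $\ep_j$, $m$ and the exponents. If the lemma were false, we could choose each $g_j$ as close to $e$ as we wish and such that \eqref{e:linear} fails for $g_j$ with constant $jA_j$. This is a contradiction for $j>C(\hat g)$.
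\end{proof}

We also use three standard estimates, in which $s>m/2$; see \cite[Chapter 2]{BCD}. On a ball or a closed manifold, for smooth $G$ and $0\le\sigma\le s$,
\begin{equation}\label{e:Moser}
\norm{G(f)}_{H^s}\le C(G,\norm f_{L^\infty})(1+\norm f_{H^s}),\qquad\norm{fh}_{H^\sigma}\le C\norm f_{H^s}\norm h_{H^\sigma}.
\end{equation}
On $\R^m$, for $0<\al<1$ with $s+\al>2$,
\begin{equation}\label{e:Bony}
\norm{\p w\otimes\p w}_{H^{s+\al-2}}\le C\norm w_{H^s}\norm w_{C^\al}.
\end{equation}
Indeed, in Bony's decomposition the paraproducts map $B^{\al-1}_{\infty,\infty}\times H^{s-1}$ to $H^{s+\al-2}$ because $\al-1<0$, and the remainder does so because $s+\al-2>0$.

\section{Proof of Uniqueness}

\subsection{Outline of the proof}

Given two weak solutions, we consider the single functional
\[
Q_R(t)=\int_M\eta_R^2\,\rho(u_1(t),u_2(t))\,dv.
\]
Here $\eta_R:M\to[0,1]$ is a Lipschitz function which equals $1$ on $B_{R/2}$, vanishes outside $B_R$ and satisfies $|\n\eta_R|\le2/R$. Its support is compact because $M$ is complete. A Gronwall inequality for $Q_R$ will prove Theorem~\ref{t:main1}. We then reduce Theorem~\ref{t:main2} to it by raising the H\"older exponent of a solution, in finitely many steps, from $s-\frac m2$ to a number larger than $1$.

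\subsection{Estimate of $Q_R$}

\begin{proof}[Proof of Theorem~\ref{t:main1}]
Since $\rho$ is bounded and continuous, $Q_R$ is continuous on $[0,T]$. By Lemmas~\ref{l:rho} and~\ref{l:pair}, we may take $F=\rho$ in \eqref{e:weak} for $\tilde u=(u_1,u_2)$. Testing against $\eta_R^2$ shows that $Q_R$ is locally absolutely continuous on $(0,T)$, with
\[
Q_R'=-2\int_M\eta_R\,\n_k\eta_R\;d\rho(J\n_k\tilde u)\,dv-\int_M\eta_R^2\,\n^2\rho(\n_k\tilde u,J\n_k\tilde u)\,dv.
\]
Put $b(t)=\norm{\n u_1(t)}_{L^\infty}^2+\norm{\n u_2(t)}_{L^\infty}^2$. Lemma~\ref{l:rho} and the Cauchy--Schwarz inequality give
\[
Q_R'\le\frac CR\norm{\n\tilde u}_{L^2(B_R)}Q_R^{1/2}+\frac C{\de^2}\,b\,Q_R
\]
with an absolute constant $C$. Apply Gronwall's inequality to $(Q_R+\ep)^{1/2}$ and let $\ep\to0$. We obtain
\[
Q_R(t)^{1/2}\le\exp\Big(\frac C{\de^2}\int_0^tb\,dt'\Big)\Big(Q_R(0)^{1/2}+\frac CR\int_0^T\norm{\n\tilde u}_{L^2(B_R)}dt'\Big).
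\]
By \eqref{e:class}, the last term tends to zero as $R\to\infty$. By Lemma~\ref{l:rho},
\[
Q_R(0)^{1/2}\le2\dist(u_1(0),u_2(0)),\qquad\liminf_{R\to\infty}Q_R(t)^{1/2}\ge\dist(u_1(t),u_2(t)).
\]
This proves \eqref{e:stab}.
\end{proof}

\subsection{Estimate of the gradient}

We use two standard properties of a manifold $M$ of bounded geometry; see \cite[Chapter 7]{Tr}. In normal coordinates on balls of a fixed radius less than half the injectivity radius, the metric and each of its derivatives are bounded uniformly in the center. Moreover, for $\sigma\ge0$ and a family of such balls $B^\nu$ with uniformly separated centers,
\begin{equation}\label{e:loc}
\sum_\nu\norm f_{H^\sigma(B^\nu)}^2\le C\norm f_{H^\sigma(M)}^2.
\end{equation}
For tensor fields, as for functions, this is clear for integer $\sigma$ and follows in general by interpolation.

\begin{prop}\label{p:grad}
Let $M,N,s$ be as in Theorem~\ref{t:main2} and let $0<T\le1$. If $u$ is a weak solution with $\norm{\n u}_{L^\infty([0,T],H^{s-1})}\le\Lambda$, then
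\[
\norm{\n u}_{L^2([0,T],L^\infty(M))}\le C(M,N,s,\Lambda).
\]
\end{prop}

\begin{proof}
Constants in this proof depend only on $M,N,s,\Lambda$. Decreasing $s$, we may assume $s<\frac m2+1$. Put $\al_0=s-\frac m2\in(0,1)$. Since $s>s_m\ge1+\frac m4$, we have $s+\al_0>2$. Since $s>s_m$, we can choose $p>p_m$ and $\ep$ with
\begin{equation}\label{e:gain}
0<\ep<s-1-\frac m2+\frac1p,
\end{equation}
such that none of the numbers $\al_j=\al_0+j\ep$ equals $1$. Let $L$ be the first index with $\al_L>1$; then $\al_L<2$. By \eqref{e:gain}, Lemma~\ref{l:linear} applies to each of the pairs
\begin{equation}\label{e:pairs}
(r,\beta)=(s+\al_j-1,\ \al_{j+1}),\qquad0\le j<L.
\end{equation}
Let $\mathcal U$ be the intersection of the corresponding neighborhoods.

\medskip\noindent\emph{Step 1: Localization.}
By Sobolev embedding, $u(t)$ is bounded in $C^{\al_0}$ for a.e.\ $t$, and hence for every $t$ by continuity in measure. Take for $F$ in \eqref{e:weak} the coordinate functions of $\R^K$, and test against a standard bump function of integral one on a small ball $B(x,h)$. The resulting average of $u$ has time derivative at most $Ch^{-m-1}$. Thus
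\[
|u(t,x)-u(t',x)|\le C\big(h^{\al_0}+h^{-m-1}|t-t'|\big)
\]
for all small $h$. So $u$ has a modulus of continuity on $[0,T]\times M$ depending only on $M,N,s,\Lambda$.

Cover $N$ by finitely many open sets $V$, each relatively compact in a holomorphic chart. Multiplying both the metric of $M$ and the time variable by a large constant preserves \eqref{e:weak}, and changes all norms by controlled factors. We may therefore assume the following.
\begin{itemize}
\item The injectivity radius of $M$ exceeds $2$, and in normal coordinates on any unit ball the metric $g$ belongs to $\mathcal U$.
\item If $|I|\le1$, then $u$ maps each cylinder $I\times B(x,1)$ into one of the sets $V$.
\end{itemize}
The new time interval is a union of a bounded number of intervals $I$ with $0<|I|\le1$. It suffices to treat one of them.

\medskip\noindent\emph{Step 2: The equation in a chart.}
Fix a unit ball in $M$, identify it with $\B$, and set
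\[
a(t)=\norm{\p u(t)}_{H^{s-1}(\B)}\le C.
\]
Suppose $u(I\times\B)\subset V$. Choose $Z\in C^\infty(N,\mathbb C^n)$ which agrees with the chart near $\overline V$, and let $z=Z(u)$. On $V$ we have $dZ\circ J=i\,dZ$, and $dZ$ has a bounded inverse. Hence \eqref{e:weak} with $F=Z$ takes the form
\begin{equation}\label{e:chart}
(\p_t-i\Delta_g)z=g^{kl}\,\Gamma(u)(\p_kz,\p_lz)\quad\text{on }I\times\B,
\end{equation}
where $\Gamma$ is a smooth function on $N$ with values in real bilinear maps. Since $N$ is compact, $u(t)$ is bounded in $H^s(\B)$. So \eqref{e:Moser} gives $\norm{\Gamma(u)}_{H^s(\B)}\le C$ and $\norm{\p z}_{H^{s-1}(\B)}\le Ca$.

Let $c(t)=\int\varphi\,z(t)\,dv_g$, where $\varphi\in C_c^\infty(\B)$ is a standard bump function with $\int\varphi\,dv_g=1$. By the Poincar\'e inequality and \eqref{e:chart},
\begin{equation}\label{e:mean}
\norm{z-c}_{H^s(\B)}\le Ca,\qquad|c'|\le C(a+a^2)\le Ca.
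\end{equation}

\medskip\noindent\emph{Step 3: Iteration.}
Choose $\psi_0,\dots,\psi_L\in C_c^\infty(\frac12\B)$, all equal to $1$ on $\frac14\B$, with $\psi_j=1$ near the support of $\psi_{j+1}$. Let $w_j=\psi_j(z-c)$. Then $\norm{w_j}_{H^s}\le Ca$. We claim that
\begin{equation}\label{e:iter}
\norm{w_j}_{L^p(I,C^{\al_j})}\le C|I|^{-1/p}\norm a_{L^p(I)},\qquad0\le j\le L.
\end{equation}
For $j=0$ this is the Sobolev embedding. Suppose it holds for some $j<L$. By \eqref{e:chart},
\[
(\p_t-i\Delta_g)w_{j+1}=\psi_{j+1}g^{kl}\,\Gamma(u)(\p_kw_j,\p_lw_j)-i[\Delta_g,\psi_{j+1}]w_j-\psi_{j+1}c'.
\]
By \eqref{e:mean}, the last two terms have $H^{s-1}$ norm at most $Ca$. Since $0<s+\al_j-2<s-1$, we can apply \eqref{e:Moser} and \eqref{e:Bony} to the first term. For a.e.\ $t$ we obtain
\[
\norm{(\p_t-i\Delta_g)w_{j+1}}_{H^{s+\al_j-2}}\le C\big(\norm{w_j}_{C^{\al_j}}+a\big).
\]
Now Lemma~\ref{l:linear} with the exponents \eqref{e:pairs}, for which $r<s$, gives \eqref{e:iter} for $j+1$.

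\medskip\noindent\emph{Step 4: Summation.}
Since $\al_L>1$ and $|\n u|\le C|\p z|$, the case $j=L$ yields
\[
\int_I\norm{\n u(t)}_{L^\infty(\frac14\B)}^pdt\le\frac C{|I|}\int_Ia(t)^pdt.
\]
Apply this at the points $x_\nu$ of a maximal $\frac14$-separated subset of $M$, and write $a_\nu$ for the corresponding functions. The balls $B(x_\nu,\frac14)$ cover $M$. Using $p>2$ and \eqref{e:loc}, we conclude that
\[
\int_I\norm{\n u(t)}_{L^\infty(M)}^pdt\le\frac C{|I|}\int_I\sum_\nu a_\nu^p\,dt\le\frac C{|I|}\int_I\Big(\sum_\nu a_\nu^2\Big)^{p/2}dt\le C.
\]
H\"older's inequality in time finishes the proof.
\end{proof}

\subsection{Uniqueness in $H^s$}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
Divide $[0,T]$ into finitely many intervals of length at most $1$. Proposition~\ref{p:grad} gives the first condition in \eqref{e:class}. The second holds because $\n u\in L^\infty([0,T],L^2)$. Since $N$ is compact, Theorem~\ref{t:main1} applies.
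\end{proof}

\subsection{An example of nonuniqueness}\label{s:example}

Let $N=\mathbb C/(\mathbb Z+i\mathbb Z)$ and $M=\R\times M'$, where $M'$ is closed or a point. For $t>0$ and $x\in\R$, set
\[
z(t,x)=\frac{e^{-i\pi/4}}{\sqrt\pi}\int_0^{x/\sqrt t}e^{i\xi^2/4}d\xi.
\]
This is a flat analogue of the self-similar solutions in \cite{GRV}. We have $\p_tz=-\frac x{2t}\p_xz=i\p_x^2z$ and $|\p_xz|=(\pi t)^{-1/2}$. By the Fresnel integral, $z(t,x)\to\operatorname{sgn}x$ for every $x$ as $t\to0$.

For $j\in\mathbb Z$, let $u^j:(0,T]\times M\to N$ be the projection of $jz$. It is a smooth solution, and it converges pointwise to the constant map $[0]$ as $t\to0$. So the $u^j$ are distinct weak solutions with the same initial map. They satisfy
\[
\norm{\n u^j(t)}_{L^\infty}=|j|(\pi t)^{-1/2},\qquad\int_0^T\norm{\n u^j(t)}_{L^2(B_R)}dt=O(R^{1/2}).
\]
Thus, in every dimension, uniqueness fails if $L^2_t$ in the first condition of \eqref{e:class} is replaced by weak $L^2_t$, or by $L^p_t$ with $p<2$.

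\section{Proof of Well-posedness}

In this section $M$ is closed and $N$ is compact. Fix $s'$ with $s_m<s'<s$, and an integer $\ell\ge\max\{s+1,[m/2]+2\}$. We use the existence theorem of Ding and Wang \cite{DW2} in the following form: a smooth initial map has a smooth solution, on a time interval whose length is bounded below in terms of its $H^{[m/2]+2}$ norm. In particular, a smooth solution can be continued as long as its $H^\ell$ norm stays bounded.

\subsection{Estimate of higher derivatives}

\begin{lem}\label{l:energy}
Let $u$ be a smooth solution on $[0,T]$, $T\le1$, with $\sup_t\norm{u(t)}_{H^{s'}}\le\Lambda$. Then
\[
\sup_t\norm{u(t)}_{H^\ell}\le C(\Lambda)\big(1+\norm{u(0)}_{H^\ell}\big).
\]
\end{lem}

\begin{proof}
Let $D^au$ denote the covariant derivatives of $u$ as a function from $M$ to $\R^K$. Let $\Phi_a=\n^au$ denote its covariant derivatives as a map into $N$, so that $\Phi_1=Du$. By the Gauss formula and induction,
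\begin{equation}\label{e:Gauss}
\Phi_a=D^au+\sum_{r\ge2}\ \sum_{a_1+\dots+a_r=a}G(u)*D^{a_1}u*\dots*D^{a_r}u.
\end{equation}
Here and below all $a_i\ge1$, the symbol $G$ stands for various smooth tensors on $N$, and $*$ denotes a contraction of a tensor product. We will use the Gagliardo--Nirenberg inequality
\begin{equation}\label{e:GN}
\norm{D^jf}_{L^{2k/j}}\le C\norm f_{L^\infty}^{1-j/k}\norm f_{H^k}^{j/k},\qquad0\le j\le k.
\end{equation}
Since $u$ is bounded, \eqref{e:GN} and H\"older's inequality give
\begin{equation}\label{e:low}
\Big\Vert\prod_i|D^{a_i}u|\Big\Vert_{L^2}\le C\norm u_{H^\ell}\qquad\text{if }\sum_ia_i\le\ell.
\end{equation}
In particular, $\norm{\Phi_a}_{L^2}\le C\norm u_{H^\ell}$ for $a\le\ell$.

Conversely, we claim that
\begin{equation}\label{e:equiv}
\norm u_{H^\ell}\le C(\Lambda)(1+\norm{\Phi_\ell}_{L^2}).
\end{equation}
For $1\le a<\ell$, Sobolev embedding bounds $\norm{D^au}_{L^{2\ell/a}}$ by $C\norm u_{H^\sigma}$ with $\sigma=a+(1-\frac a\ell)\frac m2$. Since $s'>\frac m2$, interpolation between $H^{s'}$ and $H^\ell$ bounds this by $C(\Lambda)\norm u_{H^\ell}^{\kappa_a}$ for some $0\le\kappa_a<a/\ell$. Hence \eqref{e:Gauss} gives
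\[
\norm{D^\ell u}_{L^2}\le\norm{\Phi_\ell}_{L^2}+C(\Lambda)(1+\norm u_{H^\ell})^\kappa
\]
with $\kappa<1$, and \eqref{e:equiv} follows from Young's inequality.

Next we show that $\n_t\Phi_a=J\Delta\Phi_a+E_a$, where $E_a$ is a finite sum of terms of the two forms
\[
G(u)*\Phi_{a_1}*\dots*\Phi_{a_r}\quad\Big(r\ge3,\ \sum_ia_i=a+2\Big),\qquad S*J\Phi_{a'}\quad(1\le a'\le a),
\]
and $S$ stands for smooth tensors on $M$. For $a=1$ this follows from $\n_t\n u=J\n\tau(u)$ and the Ricci identity. For the inductive step, write
\[
E_{a+1}=\n E_a+[\n_t,\n]\Phi_a+J[\n,\Delta]\Phi_a.
\]
The first commutator is $R^N(J\tr\Phi_2,\Phi_1)\Phi_a$. The second is $[\n,\Delta]\Phi_a=\mathcal R*\Phi_{a+1}+\n\mathcal R*\Phi_a$, where $\mathcal R$ is $R^M$ or $R^N(\Phi_1,\Phi_1)$. All resulting terms have the required form.

To estimate $E_\ell$, by \eqref{e:Gauss} and \eqref{e:low} it remains to bound products $\prod_{i=1}^r|D^{a_i}u|$ with $r\ge3$ and $\sum a_i=\ell+2$. In such a product $a_i\le\ell$ and $\sum\frac{a_i-1}{\ell-1}\le1<\sum\frac{a_i}\ell$. So there is $\mu\in[0,1]$ for which the numbers
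\[
\theta_i=\mu\frac{a_i}\ell+(1-\mu)\frac{a_i-1}{\ell-1}
\]
have sum $1$. Apply \eqref{e:GN} to $u$ with $k=\ell$ and to $Du$ with $k=\ell-1$, and combine the results by H\"older's inequality. This gives
\[
\norm{D^{a_i}u}_{L^{2/\theta_i}}\le C\norm{Du}_{L^\infty}^{\beta_i}\norm u_{H^\ell}^{\theta_i},\qquad\beta_i=(1-\mu)\frac{\ell-a_i}{\ell-1}=a_i-\ell\theta_i.
\]
Since $\sum\beta_i=2$, we get $\norm{E_\ell}_{L^2}\le C(1+\norm{\n u}_{L^\infty}^2)\norm u_{H^\ell}$.

Finally, $\int\ip{\Phi_\ell,J\Delta\Phi_\ell}=-\int\ip{\n\Phi_\ell,J\n\Phi_\ell}=0$. Together with \eqref{e:equiv}, this yields
\[
\frac d{dt}\norm{\Phi_\ell}_{L^2}^2\le C(\Lambda)\big(1+\norm{\n u}_{L^\infty}^2\big)\big(1+\norm{\Phi_\ell}_{L^2}^2\big).
\]
The lemma follows from Gronwall's inequality and Proposition~\ref{p:grad}, applied with exponent $s'$.
\end{proof}

\subsection{Construction of approximate solutions}

Let $\norm{u_0}_{H^s}\le A$. From now on, constants depend only on $A$, $M$, $N$ and the exponents. Define
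\[
c_k=2^{-k}+\sum_{j\ge0}2^{-|j-k|}2^{js}\norm{P_ju_0}_{L^2}.
\]
Then $\sum c_k^2\le C$ and $c_{k+1}\le2c_k$. Let $S_k=\sum_{j\le k}P_j$. Since $s\ge1$ and $\ell-s\ge1$,
\[
\norm{u_0-S_ku_0}_{L^2}\le C2^{-ks}c_k,\qquad1+\norm{S_ku_0}_{H^\ell}\le C2^{k(\ell-s)}c_k.
\]
Also $\norm{u_0-S_ku_0}_{L^\infty}\le C2^{-k(s-s')}$. Thus for $k\ge k_0(A)$, the map $S_ku_0$ takes values in a fixed compact neighborhood of $N$ on which the nearest point projection $\Pi$ is smooth. Let $v_k$ be the smooth solution with $v_k(0)=\Pi(S_ku_0)$. From $\Pi(u_0)=u_0$ and \eqref{e:Moser} we get
\begin{equation}\label{e:data}
\norm{v_k(0)-u_0}_{L^2}\le C2^{-ks}c_k,\qquad1+\norm{v_k(0)}_{H^\ell}\le C2^{k(\ell-s)}c_k,
\end{equation}
and $\norm{v_k(0)}_{H^{s'}}\le\Lambda-1$ for some $\Lambda=\Lambda(A)$.

\begin{lem}\label{l:approx}
There is $T=T(A)\in(0,1]$ such that all $v_k$, $k\ge k_0$, exist on $[0,T]$ and satisfy there
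\begin{equation}\label{e:Cauchy}
\norm{v_k}_{H^s}\le C,\qquad\norm{v_{k'}-v_k}_{H^s}^2\le C\sum_{j\ge k}c_j^2\quad(k'>k).
\end{equation}
\end{lem}

\begin{proof}
Fix $k_1>k_0$, and consider only indices between $k_0$ and $k_1$. No constant below depends on $k_1$. Let $T^*>0$ be the supremum of the times $T'\le1$ such that all these $v_k$ exist and satisfy $\norm{v_k}_{H^{s'}}\le\Lambda$ on $[0,T']$.

Since $N$ is compact, $\dist(v,w)$ is comparable to $\norm{v-w}_{L^2}$. Hence Theorem~\ref{t:main1}, Proposition~\ref{p:grad}, Lemma~\ref{l:energy} and \eqref{e:data} give, on $[0,T^*)$,
\begin{equation}\label{e:two}
\norm{v_{k+1}-v_k}_{L^2}\le C2^{-ks}c_k,\qquad\norm{v_k}_{H^\ell}\le C2^{k(\ell-s)}c_k.
\end{equation}
Using the first bound for $j\le k$ and the second for $j>k$, we find
\[
2^{js}\norm{P_j(v_{k+1}-v_k)}_{L^2}\le C2^{-|j-k|}c_k.
\]
Young's inequality for sequences gives the second estimate in \eqref{e:Cauchy} on $[0,T^*)$. The first follows from it, because $\norm{v_{k_0}}_{H^\ell}\le C$.

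By \eqref{e:weak} and the embedding $L^1\subset H^{-\ell}$, we have $\norm{\p_tv_k}_{H^{-\ell}}\le C$. Interpolating with the $H^s$ bound gives
\[
\norm{v_k(t)-v_k(0)}_{H^{s'}}\le C_1t^\theta,\qquad\theta=\frac{s-s'}{s+\ell}.
\]
Choose $T\le1$ with $C_1T^\theta\le\frac12$. By \eqref{e:two}, the finitely many solutions under consideration extend smoothly beyond $T^*$. If $T^*<T$, their $H^{s'}$ norms at time $T^*$ are at most $\Lambda-\frac12$, which contradicts the definition of $T^*$. Thus $T^*\ge T$ for every $k_1$.
\end{proof}

\subsection{Existence and continuous dependence}

\begin{proof}[Proof of Theorem~\ref{t:main3}]
By Lemma~\ref{l:approx}, the $v_k$ converge in $C([0,T],H^s)$ to a map $u$ with
\begin{equation}\label{e:tail}
\sup_t\norm u_{H^s}\le C,\qquad\sup_t\norm{u-v_k}_{H^s}^2\le C\sum_{j\ge k}c_j^2.
\end{equation}
The convergence is uniform and in $H^1$, so $u$ takes values in $N$ and satisfies \eqref{e:weak}. By \eqref{e:data}, $u(0)=u_0$. Uniqueness follows from Theorem~\ref{t:main2}. The Lipschitz dependence in $L^2$ follows from \eqref{e:stab} and Proposition~\ref{p:grad}.

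Finally, suppose $u_0^\nu\to u_0$ in $H^s$ with $\norm{u_0^\nu}_{H^s}\le A$, and let $u^\nu$, $v_k^\nu$, $c_k^\nu$ be the corresponding objects. By Young's inequality, $\sum_k|c_k^\nu-c_k|^2\to0$. For fixed $k$, the maps $v_k^\nu$ converge to $v_k$ in $C([0,T],L^2)$ by \eqref{e:stab}, and they are bounded in $H^\ell$ by \eqref{e:two}. So they converge in $C([0,T],H^s)$. Applying \eqref{e:tail} to $u^\nu$ and $u$, we get
\[
\limsup_{\nu\to\infty}\ \sup_t\norm{u^\nu-u}_{H^s}^2\le C\sum_{j\ge k}c_j^2.
\]
Letting $k\to\infty$ completes the proof.
\end{proof}

\end{document}
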